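\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rp}{\R_+}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\ind}{\mathbf 1}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{\textbf{A stationarity criterion for critical marked Hawkes processes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a critical marked Hawkes process with positive base intensity has a stationary version. Under a weak monotonicity assumption on the kernel, this happens if and only if two explicit integrals converge. The distribution of the marks is arbitrary, the kernel need not be multiplicative, and no regular variation is assumed. When the integrals converge, the stationary version is unique, has infinite mean intensity and attracts every admissible initial history. Otherwise the number of events in a window of fixed length tends to infinity. The integral test is sufficient for all kernels, and an example shows that monotonicity cannot be omitted from the converse. If the kernel has tail index $\alpha\in(0,1)$ and the marks have tail index $1+\beta\in(1,2)$, a stationary version exists exactly when $\alpha>\beta$, with or without monotonicity. Our results prove the classification predicted by Sornette and decide its borderline case. We also find the tail exponent of the stationary counts and the corresponding threshold for space-time models.
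\end{abstract}

\section{Introduction}\label{sec:intro}

A marked Hawkes process is a point process in which every event raises the rate of later events, in a way determined by a random mark. If $\tau_i$ are the times of the events and $x_i$ are their marks, the intensity is
\begin{equation}\label{e:intensity}
 \Lambda(t)=\mu+\sum_{\tau_i<t}\phi(t-\tau_i,x_i),
\end{equation}
where $\mu>0$ and $\phi\ge0$. Each mark is drawn from a law $\nu$, independently of the past. These processes go back to Hawkes \cite{Hawkes}. They include the epidemic type aftershock (ETAS) model \cite{Ogata}, where $\phi(t,x)=x\varphi(t)$ and both $\varphi$ and $\nu$ have power tails.

The first question about such a model is whether it has an equilibrium. Let $n=\iint\phi(t,x)\,dt\,\nu(dx)$ be the branching ratio. For $n<1$ there is a stationary version with mean intensity $\mu/(1-n)$, and its stability is well understood \cite{HawkesOakes,BM96,BNT}. For $n>1$ there is none. We study the critical case $n=1$, which is close to what is found in some data, see e.g.\ \cite{Hardiman}. Taking expectations in \eqref{e:intensity} rules out a stationary version with finite mean, but says nothing about other stationary versions. (The case $\mu=0$ is a different problem, for which see \cite{BM01,Kirchner}.)

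Much is known about critical processes on large time scales. Horst and Xu \cite{HorstXu} found the scaling limits in the unmarked case. Talarczyk \cite{T1,T2} considered $\phi(t,x)=x\varphi(t)$ with
\begin{equation}\label{e:tails}
 \lim_{t\to\infty}t^{\alpha}\int_t^\infty\varphi(s)\,ds=c_\varphi>0,\qquad
 \lim_{x\to\infty}x^{1+\beta}\nu((x,\infty))=c_\nu>0,
\end{equation}
where $\alpha,\beta\in(0,1)$, and discovered a transition at $\alpha=\beta$. For $\alpha<\beta$ the counting process obeys a law of large numbers and has stable fluctuations with dependent increments \cite{T1}. For $\alpha>\beta$ it converges, after rescaling, to a stable subordinator \cite{T2}. This limit has stationary increments, which suggests that the process itself might settle down. A scaling limit cannot decide this, because it does not see windows of fixed length.

The question of stationarity at $n=1$ was recently raised by Sornette \cite{Sornette}. He observed that the cluster construction on the whole line is locally finite exactly when the probability that one cluster visits $(t,t+1]$ is integrable in $t$. For kernels $\varphi(t)\sim Ct^{-1-\alpha}$ he obtained stationarity when $0<\beta<1$ and $\alpha>1+\beta$, since the duration of a cluster then has finite mean. He also obtained non-stationarity for marks of finite variance when $\alpha\ge2$. For the remaining cases he gave a scaling argument, described there as heuristic, which predicts the threshold $\alpha=\beta$ and leaves the borderline undecided. These cases include all kernels with $\alpha<1$.

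For Galton--Watson processes with immigration the analogous problem was solved in 1971 by the integral test of Foster and Williamson \cite{FW}. See Kevei and Kubatovics \cite{KK} for the resulting stationary chains. That test is obtained by iterating a generating function, a method which is not available in the presence of memory.

In this paper we give an integral test for marked Hawkes processes. Let $h=\phi(\cdot,x)$, where $x$ has law $\nu$, and put
\[
 \eta=\int_0^\infty h(s)\,ds,\qquad H(u)=\E\big(e^{-u\eta}-1+u\eta\big).
\]
Suppose that $h$ is nonincreasing, or satisfies the weaker Assumption \ref{ass:mono}. We show in Theorem \ref{thm:main} that a stationary version exists if and only if
\[
 \int_1^\infty H^{-1}\Big(\E\Big[1\wedge\frac1t\int_t^{2t}h(s)\,ds\Big]\Big)dt<\infty
 \quad\text{and}\quad
 \int_0^1\frac{u}{H(u)}\,\E\Big[\int_0^{1/u}sh(s)\,ds;\ \eta\le\frac1u\Big]du<\infty .
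\]
Three further results hold without monotonicity. There is never a stationary version when $\E\eta^2<\infty$. If the mean delay is finite, the criterion is $\int_0^1u/H(u)\,du<\infty$. Under \eqref{e:tails} the criterion is $\alpha>\beta$, so the transition found in \cite{T1,T2} is exactly the point at which an equilibrium appears. We prove the last statement for space-time systems as well, together with the order of the tail of the stationary counts.

As in \cite{T1}, we use the branching representation. The reduction to a hitting probability is that of \cite{Sornette}, and the work consists in deciding when this probability is integrable. It solves a nonlinear renewal equation, for which no regular asymptotics can be expected in our generality. For the upper bound we linearize the equation at a level chosen separately for each time scale, and test it against a cut-off function. For the lower bound we prove a pathwise inequality between the time during which a cluster is active and the maximum of a Markov chain whose law depends only on that of $\eta$. This chain is a chronological version of the classical random walk coding of trees (see e.g.\ \cite{LeGall}).

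Section \ref{sec:result} describes the model and states the results. In Section \ref{sec:hit} we reduce them to statements about one cluster. The proofs are in Section \ref{sec:proofs}.

\section{Results}\label{sec:result}

\textbf{Basic assumptions and notation.}
The marks take values in a standard Borel space and have law $\nu$. The kernel $\phi(t,x)\ge0$ is measurable, vanishes for $t\le0$ and is integrable in $t$ for every $x$. The random function $h$, its integral $\eta$ and the function $H$ are as in the Introduction. Throughout the paper
\begin{equation}\label{e:critical}
 \mu>0\qquad\text{and}\qquad \E\eta=1 .
\end{equation}
The function $H$ is a convex increasing bijection of $\Rp$. We call the kernel \emph{multiplicative} if $h=\eta\varphi$ for a fixed probability density $\varphi$. The letters $c,C$ denote positive constants whose values may change, and $f\asymp g$ means $cg\le f\le Cg$.

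\medskip
\textbf{The particle system.}
A particle at time $t$ receives an independent mark $x$. Its children are the points of a Poisson process with intensity $\phi(\cdot-t,x)$, and they reproduce independently by the same rule. A particle together with all its descendants is a \emph{cluster}. The family tree of a cluster is a nondegenerate critical Galton--Watson tree, so clusters are a.s.\ finite.

Let immigrants arrive according to a Poisson process of rate $\mu$ on $\R$, each starting an independent cluster. We write $N^*$ for the superposition of all these clusters, and $N$ for the superposition of those started in $(0,\infty)$. Then $N$ is the marked Hawkes process with empty initial history. For an interval $I$, the numbers of events in $I$ are $N(I)$ and $N^*(I)$. The latter may be infinite.

A \emph{stationary version} is a marked point process on $\R$ with finitely many events in bounded intervals, with a shift invariant law, and with intensity kernel $\Lambda(t)\nu(dx)$ in its own filtration, where $\Lambda$ is given by \eqref{e:intensity}. No moment condition is imposed. A history $(\tau_i,x_i)_{\tau_i\le0}$ is \emph{admissible} if the function
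\begin{equation}\label{e:b}
 b(t)=\sum_{\tau_i\le0}\phi(t-\tau_i,x_i),\qquad t\ge0,
\end{equation}
is locally integrable on $\Rp$. This is the condition under which the history can be continued to a locally finite process.

\medskip
\textbf{The integral test.} For $t,u>0$ put
\begin{equation}\label{e:qm}
 q(t)=\E\Big[1\wedge\frac1t\int_t^{2t}h(s)\,ds\Big],\qquad
 m(u)=\E\Big[\int_0^{1/u}sh(s)\,ds;\ \eta\le\frac1u\Big].
\end{equation}
Our two conditions are
\begin{gather}
 \int_1^\infty H^{-1}(q(t))\,dt<\infty,\tag{A}\label{A}\\
 \int_0^1\frac{u\,m(u)}{H(u)}\,du<\infty.\tag{B}\label{B}
\end{gather}
For their necessity, and for uniqueness, we use the following assumption.

\begin{assumption}\label{ass:mono}
There exist $\delta>0$ and $C_0\ge1$ such that, for every mark $x$,
\[
 \int_t^{t+\delta}\phi(r,x)\,dr\le C_0\int_s^{s+\delta}\phi(r,x)\,dr,\qquad 0\le s\le t .
\]
\end{assumption}

It holds whenever each $\phi(\cdot,x)$ is nonincreasing on $(0,\infty)$. We can now state the main result.

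\begin{thm}\label{thm:main}
a) Suppose that \eqref{A} and \eqref{B} hold. Then $N^*$ is a stationary version, and $\E N^*((0,1])=\infty$. For every $L>0$, the total variation distance between the laws of the restrictions of $N$ and $N^*$ to $(t,t+L]$ tends to $0$ as $t\to\infty$.

b) Suppose that \eqref{A}, \eqref{B} and Assumption \ref{ass:mono} hold. Then the stationary version is unique in law, and the convergence in a) holds for the process started from any admissible history.

c) Suppose that Assumption \ref{ass:mono} holds and that \eqref{A} or \eqref{B} fails. Then there is no stationary version, and $N((t,t+L])\to\infty$ in probability as $t\to\infty$, for every $L>0$.
\end{thm}

For multiplicative kernels the test takes a simpler form.

\begin{cor}\label{cor:mult}
Let $h=\eta\varphi$. Suppose that $\varphi(t)\le C\varphi(s)$ for $t_0\le s\le t$, with some $t_0\ge1$. Then a stationary version exists if and only if
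\begin{equation}\label{e:mult}
 \int_{t_0}^\infty H^{-1}(\varphi(t))\,dt<\infty
 \qquad\text{and}\qquad
 \int_0^1\frac{u}{H(u)}\int_0^{1/u}s\varphi(s)\,ds\,du<\infty .
\end{equation}
When it exists, it is unique.
\end{cor}

The next result does not require Assumption \ref{ass:mono}.

\begin{thm}\label{thm:general}
If a stationary version exists, then
\begin{equation}\label{e:FW}
 \int_0^1\frac{u}{H(u)}\,du<\infty .
\end{equation}
In particular there is no stationary version if $\E\eta^2<\infty$. If $\E\int_0^\infty sh(s)\,ds<\infty$, then \eqref{e:FW} is also sufficient.
\end{thm}

\begin{rem}
Condition \eqref{e:FW} is the Foster--Williamson condition for immigration with finite mean. In \eqref{B} its integrand is multiplied by a truncated mean delay, which converts generations into time. Condition \eqref{A} has no counterpart for Galton--Watson processes. It controls the late births that revive a cluster after a long silence.
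\end{rem}

\begin{ex}\label{ex:1}
In (a) and (c) the marks are nonnegative, have mean $1$ and satisfy the second condition in \eqref{e:tails} with $0<\beta<1$. By \cite[Lemma 4.4]{T1},
\begin{equation}\label{e:Hbeta}
 H(u)\le Cu^{1+\beta}\quad(u\ge0),\qquad H(u)\ge cu^{1+\beta}\quad(0\le u\le1).
\end{equation}

(a) In the setting of Corollary \ref{cor:mult}, a stationary version exists if and only if
\[
 \int_{t_0}^\infty\varphi(t)^{1/(1+\beta)}\,dt<\infty .
\]
Indeed, this is the first condition in \eqref{e:mult}. It implies $\varphi(t)^{1/(1+\beta)}\le C/t$ for large $t$. Hence it implies $\int t^\beta\varphi(t)\,dt<\infty$, which is the second condition. For $\varphi(t)\asymp t^{-1-\alpha}$, with any $\alpha>0$, the criterion is $\alpha>\beta$. For $\varphi(t)\asymp t^{-1-\beta}(\log t)^{-p}$ it is $p>1+\beta$, although \eqref{B} holds for all $p>1$.

(b) If $\P(\eta>x)\le Cx^{-2}$, then $H(u)\le Cu^2\log(1/u)$ for small $u$. Thus \eqref{e:FW} fails and there is no stationary version, whatever the kernel. Together with (a), this proves the whole classification into stationary and non-stationary cases proposed in \cite{Sornette}. A kernel of bounded support shows here that \eqref{A} does not imply \eqref{B}.

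(c) Let $\phi(t,x)=x^{1-a}\ind_{(0,x^a]}(t)$ with $0<a\le1$, so that the mark also determines the duration of the excitation. Then $H^{-1}(q(t))\asymp t^{-1/a}$, and the integral in \eqref{B} is at most $C\E\eta^{a+\beta}$. A stationary version exists if and only if $a<1$.
\end{ex}

Assumption \ref{ass:mono} cannot be removed from Theorem \ref{thm:main}c).

\begin{prop}\label{prop:counter}
Let $\nu$ have mean $1$ and satisfy the second condition in \eqref{e:tails} with $0<\beta<1/3$. There is a bounded density $\varphi$ such that, for $\phi(t,x)=x\varphi(t)$, both \eqref{A} and \eqref{B} fail but a stationary version exists.
\end{prop}

\textbf{Power tails and space-time systems.}
Under the tail conditions \eqref{e:tails} of \cite{T1,T2} no monotonicity is needed. We prove this for a more general system in $\R\times\R^d$, $d\ge0$, of the kind used for the times and locations of earthquakes.

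The immigrants form a Poisson process of constant intensity $\mu$ on $\R^{1+d}$. A particle with mark $\eta$ has a Poisson number of children with mean $\eta$. Their displacements are independent copies of $(\xi,\xi')$, where $\xi$ has density $\varphi$ and $\xi'\in\R^d$ is symmetric and independent of $\xi$. We assume that, for some $\gamma\in(0,2]$, the sums $n^{-1/\gamma}(\xi'_1+\dots+\xi'_n)$ converge in law to a $\gamma$-stable distribution which is not concentrated on a hyperplane. The system of all particles is again denoted by $N^*$. For $d=0$ there is no $\xi'$, and we recover the marked Hawkes process.

\begin{thm}\label{thm:power}
Assume \eqref{e:tails} with $\alpha,\beta\in(0,1)$. Put $D=1/\alpha+d/\gamma$ and $I=(0,1]^{1+d}$.

a) If $D\beta\ge1$, then $N^*(I)=\infty$ a.s.

b) If $D\beta<1$, then $N^*$ is a.s.\ locally finite, and as $x\to\infty$
\begin{equation}\label{e:kappa}
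 \P(N^*(I)>x)\asymp x^{-\kappa},\qquad \kappa=\frac{1-D\beta}{1-D\beta+\beta}.
\end{equation}

In particular, for $d=0$ a stationary version exists if and only if $\alpha>\beta$, and then $\kappa=(\alpha-\beta)/(\alpha-\beta+\alpha\beta)$.
\end{thm}

\begin{rem}
Let $d=0$. As $\alpha\uparrow1$, the exponent $\kappa$ tends to $1-\beta$, the exponent found in \cite{KK} for Galton--Watson processes with finite mean immigration. For $\alpha>\beta$ the scaling limit in \cite{T2} does not depend on the kernel. By \eqref{e:kappa}, the tail of the equilibrium does.
\end{rem}

\section{Hitting probabilities and Laplace transform}\label{sec:hit}

Consider one cluster with its root at $0$. Let $0=t_1<t_2<\dots<t_\sigma$ be the times of its particles, $h_i$ their kernels, and $\eta_i=\int h_i$. Fix $\delta>0$. Whenever Assumption \ref{ass:mono} is in force, $\delta$ is the number appearing there. Put
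\[
 k(t)=\int_t^{t+\delta}h(s)\,ds,\qquad k_i(t)=\int_t^{t+\delta}h_i(s)\,ds,\qquad
 K(t)=\sum_{t_i\le t}k_i(t-t_i),
\]
and
\[
 v(t)=v_\delta(t)=\P\big(t_i\in(t,t+\delta]\text{ for some }i\big),\qquad t\in\R .
\]
Thus $v=0$ on $(-\infty,-\delta)$ and $v=1$ on $[-\delta,0)$. For $t\ge0$ we have two formulas:
\begin{align}
 v(t)&=\E\Big[1-\exp\Big\{-k(t)-\int_0^th(t-s)v(s)\,ds\Big\}\Big],\label{e:v1}\\
 v(t)&=\E\big[1-e^{-K(t)}\big].\label{e:v2}
\end{align}
For \eqref{e:v1}, condition on the mark of the root. The number of its children whose clusters visit $(t,t+\delta]$ is then Poisson, with the mean appearing in the exponent. For \eqref{e:v2}, note that the cluster visits $(t,t+\delta]$ exactly when some particle born by time $t$ has a child there. Given the history up to $t$, the number of such children is Poisson with mean $K(t)$.

Any bounded interval is covered by finitely many intervals of length $\delta$. Hence the condition
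\begin{equation}\label{e:vint}
 \int_0^\infty v(t)\,dt<\infty
\end{equation}
does not depend on $\delta$. Its equivalence to the local finiteness of $N^*$ is the observation of \cite{Sornette} mentioned above. We need a little more.

\begin{prop}\label{prop:reduction}
If \eqref{e:vint} holds, then so do the conclusions of Theorem \ref{thm:main}a) and, under Assumption \ref{ass:mono}, those of Theorem \ref{thm:main}b). If \eqref{e:vint} fails, then the conclusions of Theorem \ref{thm:main}c) hold.
\end{prop}

\begin{proof}
We use the standard cluster representation (\cite{HawkesOakes}, \cite[Example 6.4(c)]{DVJ}), together with the fact that the intensity kernel determines the law \cite{Jacod}. They give the following statement. Given an admissible history, the process on $(0,\infty)$ with intensity \eqref{e:intensity} is unique in law. It is the superposition of independent clusters started at the points of a Poisson process with intensity $\mu+b$, where $b$ is given by \eqref{e:b}. We may therefore write it as $N+N^b$, where $N^b$ consists of the clusters coming from $b$ and is independent of $N$.

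The past of a stationary version is a.s.\ admissible, since a locally finite counting process has an a.s.\ finite compensator. So this representation applies to every stationary version, conditionally on its past.

Suppose that \eqref{e:vint} fails. The number of immigrants in $(0,t)$ whose clusters visit $(t,t+L]$ is Poisson with mean $\mu\int_0^tv_L(s)\,ds\to\infty$. Thus $N((t,t+L])\to\infty$ in probability. A stationary version would dominate $N$ on $(0,\infty)$, which is impossible.

Suppose that \eqref{e:vint} holds. The number of clusters of $N^*$ visiting $(t,t+L]$ is Poisson with mean $\mu\int_\R v_L<\infty$, and each cluster is finite. So $N^*$ is locally finite, and its law is clearly shift invariant. Condition on the particles in $(-\infty,s]$ and their marks. Their children born after $s$, together with the immigrants after $s$, form a Poisson process with intensity $\mu+\sum_{\tau_i\le s}\phi(\cdot-\tau_i,x_i)$, whose points start independent clusters. This intensity is locally integrable, because $N^*$ is locally finite. By the cluster representation, $N^*$ has intensity \eqref{e:intensity} on $(s,\infty)$. As $s$ is arbitrary, $N^*$ is a stationary version.

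Each generation contributes $\mu$ to $\E N^*((0,1])$, so this mean is infinite. The processes $N$ and $N^*$ differ on $(t,t+L]$ with probability at most $\mu\int_t^\infty v_L(s)\,ds$, which tends to $0$.

Finally, let Assumption \ref{ass:mono} hold as well, and fix an admissible history. Extend $b$ by $0$ to negative times and put $\Gamma(t)=\int_t^{t+\delta}b(s)\,ds$. For $t\ge0$, $\Gamma(t)$ is a sum over past events. Each term tends to $0$ as $t\to\infty$ and is at most $C_0$ times its value at $t=0$. As $\Gamma(0)<\infty$, the function $\Gamma$ is bounded and tends to $0$. Since $v_\delta(r)\le v_{2\delta}(r')$ for $r'\in[r-\delta,r]$,
\[
 \P\big(N^b((t,t+\delta])>0\big)\le\int_\R b(s)v_\delta(t-s)\,ds
 \le\frac1\delta\int_\R v_{2\delta}(r)\,\Gamma(t-r-\delta)\,dr .
\]
The right hand side tends to $0$ by dominated convergence. This gives convergence from every admissible history. Applying it to the past of a stationary version, we see that this version has the law of $N^*$ on every bounded interval.
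\end{proof}

For Theorem \ref{thm:power} and Proposition \ref{prop:counter} we use the Laplace transform, as in \cite[Proposition 3.1]{T1}. Consider the system in $\R^{1+d}$. Let $f=\ind_I$, $\theta\in(0,1]$ and
\[
 Pg(z)=\E g\big(z+(\xi,\xi')\big),\qquad r_n=\sum_{j=0}^{n-1}P^jf .
\]
Let $g_n(z)=1-\E e^{-\theta Z_n(z)}$, where $Z_n(z)$ counts the particles of generations $0,\dots,n-1$ that lie in $I$, for a cluster with root $z$. Then $g_0=0$, $g_n\le g_{n+1}\le1$ and $g_n\le\theta r_n$. Conditioning on the first generation gives
\begin{equation}\label{e:gn}
 g_{n+1}=Pg_n-H(Pg_n)+(1-e^{-\theta f})\,\E e^{-\eta Pg_n}.
\end{equation}
By the exponential formula for the Poisson process of immigrants,
\begin{equation}\label{e:Laplace}
 \E e^{-\theta N^*(I)}=e^{-\mu\ell(\theta)},\qquad \ell(\theta)=\lim_{n\to\infty}\int g_n(z)\,dz\in[0,\infty].
\end{equation}
If $\ell(1)=\infty$, then $N^*(I)=\infty$ a.s. If $\ell(1)<\infty$, then the finiteness of clusters and dominated convergence give $\ell(\theta)\to0$ as $\theta\to0$, and so $N^*(I)<\infty$ a.s. The function $\lim_ng_n(z)$ lies between $1-e^{-\theta}$ and $1$ times the probability that the cluster visits $I$. Hence, for $d=0$, the condition $\ell(1)<\infty$ is equivalent to \eqref{e:vint}.

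\section{Proofs of the main results}\label{sec:proofs}

\subsection{Auxiliary lemmas}

Write
\[
 \chi(y)=e^{-y}-1+y,\qquad \rho(u)=\frac{H(u)}u .
\]
Then $H(u)=\E\chi(u\eta)$, and $\rho$ is positive and nondecreasing. We shall use the elementary inequalities
\begin{equation}\label{e:chi}
 ye^{-y}\le1-e^{-y},\quad 1-e^{-y}-ye^{-y}\le\chi(y)\quad(y\ge0),\qquad y\le e\chi(y)\quad(y\ge1).
\end{equation}
The second is obtained by integrating the first. The third holds because $\chi(y)/y$ increases and $\chi(1)=1/e$. It follows that
\begin{equation}\label{e:Hfacts}
 \P(\eta>1/u)\le eH(u),\qquad \E\big[\eta e^{-u\eta}\big]\le\frac{\E[1-e^{-u\eta}]}u=1-\rho(u).
\end{equation}
Being concave, $H^{-1}$ is subadditive, and $H^{-1}(Cy)\le CH^{-1}(y)$ for $C\ge1$.

Both halves of the proof compare $\rho(u)$ with
\begin{equation}\label{e:psi}
 \psi(u,t)=\E\Big[\int_0^\infty\Big(1\wedge\frac st\Big)h(s)\,ds;\ \eta\le\frac1u\Big].
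\end{equation}

\begin{lem}\label{lem:barrier}
Assume \eqref{B}. There exist $t_*\ge1$ and a positive integrable function $u_*$ on $[t_*,\infty)$ such that
\[
 \psi(u,t)\le\tfrac14\rho(u)\qquad\text{whenever } t\ge t_*\text{ and } u\ge u_*(t).
\]
\end{lem}

\begin{proof}
Splitting the integral in \eqref{e:psi} at $s=1/u$ gives
\begin{equation}\label{e:split}
 \psi(u,t)\le\frac{m(u)}t+r(u),\qquad r(u)=\E\Big[\int_{1/u}^\infty h(s)\,ds;\ \eta\le\frac1u\Big].
\end{equation}
By Tonelli's theorem,
\[
 \int_0^um(y)\,dy=\E\int_0^\infty sh(s)\min\Big(u,\frac1s,\frac1\eta\Big)ds\ge r(u).
\]
Hence $r(u)/\rho(u)\le\int_0^um(y)/\rho(y)\,dy$, which tends to $0$ with $u$ by \eqref{B}. Choose $u_0\in(0,1)$ such that $r(u)\le\rho(u)/8$ for $u\le u_0$.

Let $\Omega=\{(u,t)\in(0,1]\times[1,\infty):\psi(u,t)>\rho(u)/4\}$. The ratio $\psi(u,t)/\rho(u)$ is nonincreasing in each variable. By \eqref{e:split}, the section of $\Omega$ at a fixed $u\le u_0$ has length at most $8m(u)/\rho(u)$. The sections at $u>u_0$ are contained in the one at $u_0$. So $\Omega$ has finite area by \eqref{B}, and
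\[
 u_*(t)=t^{-2}+\sup\{u:(u,t)\in\Omega\},\qquad \sup\emptyset=0,
\]
is nonincreasing and integrable. Choose $t_*$ with $u_*(t_*)<1$. For $t\ge t_*$ the required inequality holds at $u=u_*(t)$, and therefore at all larger $u$.
\end{proof}

We next explore a cluster in chronological order. Let
\[
 Q(t)=\sum_{t_i\le t}\int_{t-t_i}^\infty h_i(s)\,ds,\qquad Q^*=\sup_{t\ge0}Q(t).
\]
Put $Q_n=Q(t_n)$ for $n\le\sigma$ and $Q_n=0$ for $n>\sigma$. Since $Q$ is nonincreasing between births, $Q^*=\max_nQ_n$.

Given the first $n$ particles and their marks, their children after $t_n$ form a Poisson process of total mass $Q_n$. Its first point, if there is one, is $t_{n+1}$. We can thus construct the cluster from independent copies $h_1,h_2,\dots$ of $h$ and independent standard exponential variables $\mathcal E_2,\mathcal E_3,\dots$, in such a way that
\begin{equation}\label{e:chain}
 Q_1=\eta_1,\qquad \{\sigma>n\}=\{\mathcal E_{n+1}<Q_n\},\qquad
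 Q_{n+1}=(Q_n-\mathcal E_{n+1}+\eta_{n+1})\ind_{\{\sigma>n\}} .
\end{equation}
Here $\mathcal E_{n+1}$ is the intensity accumulated between $t_n$ and $t_{n+1}$. Let $\G_n$ be generated by the $h_i$ and $\mathcal E_i$ with $i\le n$. Since $\int_0^y(y-r+1)e^{-r}dr=y$, the sequence $(Q_n)$ is a nonnegative martingale with mean $1$.

\begin{lem}\label{lem:occupation}
For every $u>0$ and every nonnegative measurable functional $F$,
\[
 \E\Big[\sum_{i\le\sigma}F(h_i);\ Q^*\le\frac4u\Big]\ge\frac1{2e\rho(u)}\,\E\Big[F(h);\ \eta\le\frac1u\Big].
\]
\end{lem}

\begin{proof}
Let $A_n=\{\sigma\ge n,\ Q_i\le1/u\text{ for all }i<n\}$ and $a=\sum_{n\ge1}\P(A_n)$. The event $A_n$ belongs to $\G_n$ and is independent of $h_n$. On $A_n\cap\{\eta_n\le1/u\}$ we have $Q_1,\dots,Q_n\le2/u$. On this event, the maximal inequality gives $\P(Q^*\le4/u\mid\G_n)\ge1/2$. Summing over $n$, the left hand side of the claim is at least $\frac a2\E[F(h);\eta\le1/u]$. It remains to prove that $a\ge1/(e\rho(u))$, and we may assume $a<\infty$.

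Let $S=\min\{n:Q_n=0\text{ or }Q_n>1/u\}$. Then $S\le\sigma+1<\infty$ and $A_{n+1}=\{S>n,\ \sigma>n\}$. The stopped martingale is dominated by $\sum_n\eta_n\ind_{A_n}$, which has mean $a$. Hence $\E Q_S=1$.

Put $J(y)=\int_0^ye^{-r}e^{-u(y-r)}dr$, so that $(1-u)J(y)=e^{-uy}-e^{-y}$ and $J(y)\le1-e^{-y}$. By \eqref{e:chain} and $\E e^{-u\eta}=1-u+H(u)$,
\begin{align*}
 \E\big[e^{-uQ_{n+1}}\mid\G_n\big]-e^{-uQ_n}
 &=e^{-Q_n}+(1-u+H(u))J(Q_n)-e^{-uQ_n}\\
 &=H(u)J(Q_n)\le H(u)\,\P(\sigma>n\mid\G_n).
\end{align*}
Multiply by $\ind_{\{S>n\}}$, take expectations and sum over $n\ge1$. We obtain
\[
 \E e^{-uQ_S}\le1-u+H(u)+H(u)(a-1),
\]
that is, $\E\chi(uQ_S)\le aH(u)$. The variable $uQ_S$ is either $0$ or greater than $1$. So \eqref{e:chi} gives $u=\E[uQ_S]\le eaH(u)$, as required.
\end{proof}

The last lemma concerns the function $\ell$ from \eqref{e:Laplace}.

\begin{lem}\label{lem:weight}
Assume \eqref{e:Hbeta}. Let $W$ be a positive continuous function on $\R^{1+d}$ such that
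\begin{equation}\label{e:W}
 \E W\big(z-(\xi,\xi')\big)\le W(z)+1\qquad\text{for all }z .
\end{equation}
Then $\ell(\theta)\le\theta\int_IW+C\int W^{-1/\beta}$, where $C$ depends only on $\nu$.
\end{lem}

\begin{proof}
By \eqref{e:W}, $\int WPg\le\int Wg+\int g$ for $g\ge0$. Also $\int Pg=\int g$. As $g_n\le\theta r_n$, both $\int g_n$ and $\int Wg_n$ are finite. From \eqref{e:gn} and $g_n\le g_{n+1}$ we get $H(Pg_n)\le Pg_n-g_n+\theta f$. Therefore
\[
 \int WH(Pg_n)\le\int g_n+\theta\int_IW .
\]
For $u\in[0,1]$ and $w>0$ we have $u\le\frac12wH(u)+Cw^{-1/\beta}$. Indeed, if $u>\frac12wH(u)$, then $u\le Cw^{-1/\beta}$ by \eqref{e:Hbeta}. Hence
\[
 \int g_n=\int Pg_n\le\frac12\int g_n+\frac\theta2\int_IW+C\int W^{-1/\beta}.
\]
Rearrange and let $n\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Proposition \ref{prop:reduction}, it suffices to show that \eqref{A} and \eqref{B} imply \eqref{e:vint}, and that the converse holds under Assumption \ref{ass:mono}.

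\subsubsection{Sufficiency of (A) and (B)}

Assumption \ref{ass:mono} is not used here. Put $V(T)=\int_0^Tv(t)\,dt$, so that $V(T)\le T$.

\medskip
\textbf{Step 1.} We first linearize \eqref{e:v1}. Fix $T\ge1\vee\delta$ and $u>0$. For $t\ge T$ we have $v(t)=\E[1-e^{-X(t)-Y(t)}]$, where
\[
 X(t)=k(t)+\int_0^Th(t-s)v(s)\,ds,\qquad Y(t)=\int_T^th(t-s)v(s)\,ds .
\]
Thus $v(t)\le\E[1\wedge X(t)]+\E[1-e^{-Y(t)}]$. On $\{\eta\le1/u\}$ we bound $1-e^{-y}$ by its tangent at $u\eta$. By \eqref{e:chi} this gives
\[
 1-e^{-Y(t)}\le\chi(u\eta)+e^{-u\eta}Y(t).
\]
On $\{\eta>1/u\}$ we use $1-e^{-Y(t)}\le1\le e\chi(u\eta)$. With $\varphi_u(r)=\E[e^{-u\eta}h(r);\eta\le1/u]$ we obtain
\begin{equation}\label{e:lin}
 v(t)\le\E[1\wedge X(t)]+eH(u)+\int_T^t\varphi_u(t-s)v(s)\,ds,\qquad t\ge T .
\end{equation}
By \eqref{e:Hfacts} and \eqref{e:psi},
\begin{equation}\label{e:phiu}
 \int_0^\infty\varphi_u(r)\,dr\le1-\rho(u),\qquad
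 \int_0^\infty\Big(1\wedge\frac rT\Big)\varphi_u(r)\,dr\le\psi(u,T).
\end{equation}

\textbf{Step 2.} We multiply \eqref{e:lin} by $\zeta(t)=1\wedge\big((t-2T)_+/T\big)$ and integrate over $[T,9T]$. For the first term, note that
\[
 \int_{2T}^{9T}\big(1\wedge X(t)\big)dt\le\min\Big(7T,\ (\delta+V(T))\int_T^{16T}h(r)\,dr\Big).
\]
Split $[T,16T]$ into four dyadic intervals. By \eqref{e:qm}, the expectation of the right hand side is at most $CT(1+V(T))\bar q(T)$, where $\bar q(T)=\sum_{i=0}^3q(2^iT)$.

For the last term we use $\zeta(s+r)\le\zeta(s)+1\wedge(r/T)$ and \eqref{e:phiu}:
\[
 \int_T^{9T}\zeta(t)\int_T^t\varphi_u(t-s)v(s)\,ds\,dt
 \le(1-\rho(u))\int_T^{9T}\zeta v+\psi(u,T)\int_T^{9T}v .
\]
Since $\zeta=1$ on $[3T,9T]$, these estimates give
\begin{equation}\label{e:scale}
 \rho(u)\big(V(9T)-V(3T)\big)\le CT(1+V(T))\bar q(T)+7eTH(u)+\psi(u,T)\big(V(9T)-V(T)\big),
\end{equation}
with $C$ independent of $T$ and $u$.

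\medskip
\textbf{Step 3.} For $T\ge t_*\vee\delta$ we choose
\[
 u=u(T)=u_*(T)+H^{-1}(\bar q(T)).
\]
Then $\bar q(T)\le H(u)=u\rho(u)$, and $\psi(u,T)\le\rho(u)/4$ by Lemma \ref{lem:barrier}. Dividing \eqref{e:scale} by $\rho(u)$, we get
\begin{equation}\label{e:rec}
 V(9T)-V(3T)\le C_1Tu(T)\big(1+V(T)\big)+\tfrac14\big(V(9T)-V(T)\big).
\end{equation}
The function $u(T)$ is integrable at infinity, by \eqref{A}, Lemma \ref{lem:barrier} and the subadditivity of $H^{-1}$. Moreover
\[
 \int_R^{3R}\sum_{j\ge0}3^jT\,u(3^jT)\,\frac{dT}T=\int_R^\infty u(T)\,dT\longrightarrow0\qquad\text{as }R\to\infty .
\]
So there is $T_0\ge t_*\vee\delta$ such that $T_j=3^jT_0$ satisfies $C_1\sum_jT_ju(T_j)\le1/4$. Write $V_j=V(T_j)$ and sum \eqref{e:rec} over $T=T_0,\dots,T_n$. Since $V$ is nondecreasing,
\[
 V_{n+2}-V_1\le\tfrac14(1+V_n)+\tfrac14(V_{n+2}+V_{n+1})\le\tfrac14+\tfrac34V_{n+2}.
\]
Thus $V_{n+2}\le4V_1+1$ for every $n$, which proves \eqref{e:vint}.

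\subsubsection{Necessity of (B)}\label{sec:necB}

Let Assumption \ref{ass:mono} hold. We first argue pathwise. Put $n=\lceil1\vee Q^*\rceil$ and
\[
 K_n(t)=\sum_{t_i\le t}\int_{t-t_i}^{t-t_i+n\delta}h_i(s)\,ds .
\]
Clearly $K_n(t)\le Q(t)\le n$. Splitting the range of integration into $n$ intervals of length $\delta$, Assumption \ref{ass:mono} gives $K_n(t)\le C_0nK(t)$. Hence $K_n(t)\le C_0n\,(1\wedge K(t))$. On the other hand, by Tonelli's theorem,
\[
 \int_0^\infty K_n(t)\,dt=\sum_{i\le\sigma}\int_0^\infty(s\wedge n\delta)h_i(s)\,ds .
\]
As $n\le2(1\vee Q^*)$, we conclude that
\begin{equation}\label{e:pathwise}
 \int_0^\infty\big(1\wedge K(t)\big)dt\ge c\sum_{i\le\sigma}\int_0^\infty sh_i(s)\min\Big(1,\frac1s,\frac1{Q^*}\Big)ds ,
\end{equation}
where $c$ depends only on $\delta$ and $C_0$.

The minimum in \eqref{e:pathwise} is at least $\frac14\int_0^1\ind_{\{s\le1/u,\ Q^*\le4/u\}}du$. We take expectations, use \eqref{e:v2} with $1-e^{-y}\ge\frac12(1\wedge y)$, and apply Lemma \ref{lem:occupation} for each $u$:
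\[
 \int_0^\infty v(t)\,dt\ge c\int_0^1\E\Big[\sum_{i\le\sigma}\int_0^{1/u}sh_i(s)\,ds;\ Q^*\le\frac4u\Big]du
 \ge c\int_0^1\frac{m(u)}{\rho(u)}\,du .
\]
So \eqref{e:vint} implies \eqref{B}.

\subsubsection{Necessity of (A)}

Let Assumption \ref{ass:mono} and \eqref{e:vint} hold. We have just proved \eqref{B}, so Lemma \ref{lem:barrier} applies. It is enough to show that
\begin{equation}\label{e:pointwise}
 H^{-1}(q(t))\le C\big(u_*(t)+v(t)\big),\qquad t\ge t_*\vee\delta .
\end{equation}
Fix such a $t$. The constants below do not depend on it.

\medskip
\textbf{Step 1.} Put $a=k(t)$, $a_i=k_i(t)$ and $p=\E[1-e^{-a}]$. Assumption \ref{ass:mono} gives $t^{-1}\int_t^{2t}h\le2C_0a/\delta$, so $q(t)\le Cp$. We may therefore assume $p>0$. Define
\[
 y(s)=\E\Big[1-\exp\Big\{-\sum_{t_i\le s}a_i\Big\}\Big],\quad s\ge0,\qquad z=\lim_{s\to\infty}y(s).
\]
Then $p\le y(s)\le z$. Assumption \ref{ass:mono} also gives $K(t)\ge C_0^{-1}\sum_{t_i\le t}a_i$. By \eqref{e:v2} and concavity,
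\begin{equation}\label{e:vy}
 v(t)\ge y(t)/C_0 .
\end{equation}
Conditioning on the children of the root, we find
\begin{equation}\label{e:y}
 y(s)=\E\big[1-e^{-a-(h*y)(s)}\big],\qquad z=\E\big[1-e^{-a-z\eta}\big],
\end{equation}
where $*$ denotes convolution on $\Rp$. The second equation says that $H(z)=\E[e^{-z\eta}(1-e^{-a})]$. Considering separately $\eta\le1/z$ and $\eta>1/z$, and using \eqref{e:Hfacts}, we deduce
\begin{equation}\label{e:pz}
 H(z)\le p\le eH(z)+\P(\eta>1/z)\le2eH(z).
\end{equation}
In particular $H^{-1}(q(t))\le Cz$. If $z<u_*(t)$, this proves \eqref{e:pointwise}.

\medskip
\textbf{Step 2.} Suppose now that $z\ge u_*(t)$, so that $\psi(z,t)\le\rho(z)/4$. Let $w=(1-e^{-z\eta})/(z\eta)\le1$, with $w=1$ if $\eta=0$. As $0\le h*y\le z\eta$, concavity gives $1-e^{-h*y}\ge w\,(h*y)$. Therefore \eqref{e:y} implies
\begin{equation}\label{e:renewal}
 y\ge p+g*y,\qquad\text{where } g(s)=\E\big[e^{-a}wh(s);\ \eta\le1/z\big].
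\end{equation}
Put $\lambda=1-\int_0^\infty g$. We have $\E[w\eta]=1-\rho(z)$ and $w\eta\le1/z$. Hence, by \eqref{e:Hfacts} and \eqref{e:pz},
\[
 0\le\lambda-\rho(z)=\E\big[w\eta\big(1-e^{-a}\ind_{\{\eta\le1/z\}}\big)\big]\le\frac{p+\P(\eta>1/z)}z\le3e\rho(z).
\]
So $\rho(z)\le\lambda\le10\rho(z)$.

The measure $\sum_{n\ge0}g^{*n}$ has total mass $1/\lambda$. The function $s\mapsto1\wedge(s/t)$ is subadditive, and its integral against $g$ is at most $\psi(z,t)$. Thus this measure gives to $(t,\infty)$ a mass of at most
\[
 \sum_{n\ge1}n(1-\lambda)^{n-1}\psi(z,t)=\frac{\psi(z,t)}{\lambda^2}\le\frac1{4\lambda}.
\]
Iterating \eqref{e:renewal}, we obtain
\[
 y(t)\ge\frac{3p}{4\lambda}\ge\frac{3H(z)}{40\rho(z)}=\frac{3z}{40}.
\]
By \eqref{e:vy}, $H^{-1}(q(t))\le Cz\le Cv(t)$. This proves \eqref{e:pointwise} and completes the proof of Theorem \ref{thm:main}.\qed

\subsection{Proof of Corollary \ref{cor:mult}}

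We check Assumption \ref{ass:mono} with $\delta=t_0+1$. For $t_0\le s\le t$ the required inequality follows from the hypothesis. For $s<t_0$ we have $\int_s^{s+\delta}\varphi\ge\int_{t_0}^{t_0+1}\varphi$, which suffices if the last integral is positive. If it is zero, then $\varphi$ vanishes on $(t_0,\infty)$, and $\int_t^{t+\delta}\varphi=\int_t^\infty\varphi$ is nonincreasing.

For $0\le y\le1$ we have $y\,\E[1\wedge\eta]\le\E[1\wedge y\eta]\le y$. Hence
\begin{equation}\label{e:qmult}
 q(t)\asymp\frac1t\int_t^{2t}\varphi(s)\,ds\quad(t\ge1),\qquad
 m(u)=\E[\eta;\eta\le1/u]\int_0^{1/u}s\varphi(s)\,ds .
\end{equation}
In particular $c\varphi(2t)\le q(t)\le C\varphi(t)$ for $t\ge t_0$. Since $\E[\eta;\eta\le1/u]\to1$ as $u\to0$, conditions \eqref{A} and \eqref{B} are equivalent to \eqref{e:mult}.\qed

\subsection{Proof of Theorem \ref{thm:general}}

For every kernel $K(t)\le Q^*$, so $1\wedge K(t)\ge K(t)/(1\vee Q^*)$. Also $\int_0^\infty K(t)\,dt=\sum_{i\le\sigma}F(h_i)$, where $F(h)=\int_0^\infty(s\wedge\delta)h(s)\,ds$. Arguing as in Section \ref{sec:necB},
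\[
 \int_0^\infty v(t)\,dt\ge c\int_0^1\E\Big[\sum_{i\le\sigma}F(h_i);\ Q^*\le\frac4u\Big]du
 \ge c\int_0^1\frac{\E[F(h);\eta\le1/u]}{\rho(u)}\,du .
\]
The last numerator has a positive limit as $u\to0$. By Proposition \ref{prop:reduction}, \eqref{e:FW} is necessary. If $\E\eta^2<\infty$, then $H(u)\le u^2\E\eta^2/2$ and \eqref{e:FW} fails.

Now assume \eqref{e:FW} and $\E\int sh(s)\,ds<\infty$. Then $m$ is bounded, so \eqref{B} holds. Let $z=H^{-1}(q(t))$, and note that $z\le z_0:=H^{-1}(1)$. If $z>0$ and $\rho(z)\ge1/t$, then $z\le tH(z)=tq(t)$. Otherwise $\rho<1/t$ on $(0,z)$. In both cases
\[
 H^{-1}(q(t))\le tq(t)+\int_0^{z_0}\ind_{\{\rho(u)<1/t\}}\,du .
\]
The integral of the right hand side over $t\ge1$ is at most $\E\int sh(s)\,ds+\int_0^{z_0}du/\rho(u)<\infty$. So \eqref{A} holds, and Theorem \ref{thm:main}a) applies.\qed

\subsection{Proof of Proposition \ref{prop:counter}}

Choose inductively integers $1=L_0<L_1<\dots$ such that $p_j=2^{-j}/L_{j-1}$ satisfies $p_jL_j^\beta\ge1$ for $j\ge1$. Put $p_0=1-\sum_{j\ge1}p_j$ and
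\[
 \varphi=\sum_{j\ge0}p_j\ind_{(L_j,L_j+1]} .
\]
Formula \eqref{e:qmult} holds for every multiplicative kernel. Since $\int t^\beta\varphi(t)\,dt=\infty$, condition \eqref{B} fails. For $j\ge1$ we have $q(t)\ge cp_j/L_j$ on $[3L_j/4,L_j]$. The integral of $H^{-1}(q)$ over this interval is at least $c(p_jL_j^\beta)^{1/(1+\beta)}\ge c$. So \eqref{A} fails too.

For $t\in\R$ define
\[
 \norm t=\inf\Big\{\Big|t-\sum_{j\ge1}n_jL_j\Big|+\sum_{j\ge1}|n_j|L_{j-1}\Big\},
\]
where the infimum is over finitely supported integer sequences. This function is even and subadditive, and $\norm t\le|t|$, so it is continuous. Moreover $\E\norm\xi\le2+\sum_{j\ge1}p_jL_{j-1}=3$. Hence $W(t)=1+\norm t/3$ satisfies \eqref{e:W} with $d=0$.

Let $r\ge1$, and choose $j$ with $L_{j-1}\le r<L_j$. If $\norm t<r$, take a sequence for which the expression in the infimum is less than $r$. It has $n_i=0$ for $i>j$ and $\sum_i|n_i|\le r$. Consequently $|t-n_jL_j|\le r+rL_{j-1}\le2r^2$. The set $\{t:\norm t<r\}$ therefore has measure at most $(2r+1)4r^2\le12r^3$. As $1/\beta>3$, the function $W^{-1/\beta}$ is integrable. By Lemma \ref{lem:weight}, $\ell(1)<\infty$. Hence \eqref{e:vint} holds, and $N^*$ is a stationary version.\qed

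\subsection{Proof of Theorem \ref{thm:power}}

When $d=0$, all terms involving $\xi'$ are to be omitted.

\medskip
\textbf{Step 1.} We first record the standard concentration bound
\begin{equation}\label{e:conc}
 \norm{P^jf}_\infty\le C(1+j)^{-D}.
\end{equation}
Let $\Psi$ be the characteristic function of $\xi'$. By assumption, $|\Psi(n^{-1/\gamma}y)|^n$ converges locally uniformly to a continuous function which is less than $1$ for $y\ne0$. Applying this on the annulus $1\le|y|\le2^{1/\gamma}$ gives $|\Psi(y)|\le\exp(-c|y|^\gamma)$ for $|y|\le\varepsilon$, with some $\varepsilon>0$. By Esseen's inequality \cite{Esseen}, the probability that $\xi'_1+\dots+\xi'_j$ lies in a given unit cube is at most
\[
 C\int_{|y|\le\varepsilon}|\Psi(y)|^jdy\le C(1+j)^{-d/\gamma}.
\]
By \eqref{e:tails}, $\xi$ is in the normal domain of attraction of an $\alpha$-stable law \cite[XVII.5]{Feller}. The same argument gives the bound $C(1+j)^{-1/\alpha}$ for the time coordinate, and \eqref{e:conc} follows by independence.

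\medskip
\textbf{Step 2.} We bound $\ell$ from below. Let $a=1\wedge D\beta$. Since $\norm{P^jf}_1=1$, \eqref{e:conc} gives $\norm{P^jf}_{1+\beta}\le C(1+j)^{-a/(1+\beta)}$. By the triangle inequality,
\[
 \int r_n^{1+\beta}\le Cn^{1+\beta-a}.
\]
In \eqref{e:gn} we have $\E e^{-\eta Pg_j}\ge\E e^{-\eta}\ge1/e$ and $1-e^{-\theta}\ge\theta/2$. Also $Pg_j\le\theta r_n$ for $j<n$. Integrating \eqref{e:gn}, summing over $j<n$ and using \eqref{e:Hbeta}, we get
\[
 \ell(\theta)\ge\int g_n\ge\frac{n\theta}6-n\int H(\theta r_n)\ge n\theta\Big(\frac16-C\theta^\beta n^{1+\beta-a}\Big).
\]
Take $n=\lfloor c_1\theta^{-\beta/(1+\beta-a)}\rfloor$ with a small constant $c_1$. For all small $\theta$,
\begin{equation}\label{e:lower}
 \ell(\theta)\ge c\,\theta^{(1-a)/(1+\beta-a)} .
\end{equation}
If $D\beta\ge1$, then $a=1$ and $\ell(\theta)$ does not tend to $0$. By the remarks after \eqref{e:Laplace}, $\ell(1)=\infty$. This proves a).

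\medskip
\textbf{Step 3.} Let $D\beta<1$ and fix $s\in(D\beta,1)$. Write $\omega_p(y)=(1+|y|^2)^{p/2}$. We have
\begin{align*}
 |\omega_p(y+x)-\omega_p(y)|&\le|x|\wedge|x|^p, &&0<p<1,\\
 \omega_p(y+x)+\omega_p(y-x)-2\omega_p(y)&\le C\big(|x|^2\wedge|x|^p\big), &&0<p<2.
\end{align*}
The first inequality holds because $\omega_1\ge1$ is $1$-Lipschitz. The second follows from the bound $C(1+|y|)^{p-2}$ on the Hessian of $\omega_p$ if $|x|\le1$ or $|y|\ge2|x|$. In the remaining case each term is at most $C|x|^p$.

Our assumptions imply $\P(\xi>r)\le Cr^{-\alpha}$. They also imply $\P(|\xi'|>r)\le Cr^{-\gamma}$ if $\gamma<2$, and $\E|\xi'|^2<\infty$ if $\gamma=2$ \cite[XVII.5]{Feller}. Using $s<1$, $\alpha<1$ and the symmetry of $\xi'$, we obtain, for all $y$ and all real $R\ge1$,
\[
 \E\,\omega_{s\alpha}(y-R^{-1/\alpha}\xi)-\omega_{s\alpha}(y)\le\frac CR,\qquad
 \E\,\omega_{s\gamma}(y-R^{-1/\gamma}\xi')-\omega_{s\gamma}(y)\le\frac CR .
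\]
So, for a small constant $c_2$ independent of $R$, the function
\[
 W(t,x)=c_2R\big(\omega_{s\alpha}(R^{-1/\alpha}t)+\omega_{s\gamma}(R^{-1/\gamma}x)\big)
\]
satisfies \eqref{e:W}. The set $\{(t,x):\omega_{s\alpha}(t)+\omega_{s\gamma}(x)\le r\}$ has volume at most $Cr^{D/s}$, and $D/s<1/\beta$. By scaling, $\int W^{-1/\beta}=CR^{D-1/\beta}$ with $C<\infty$. Also $\int_IW\le CR$. Lemma \ref{lem:weight} with $R=\theta^{-\beta/(1+\beta-D\beta)}$ now gives
\[
 \ell(\theta)\le C\big(\theta R+R^{D-1/\beta}\big)\le C\theta^\kappa,\qquad 0<\theta\le1 .
\]
In particular $N^*$ is locally finite.

\medskip
\textbf{Step 4.} Let $Z=N^*(I)$. By Step 3, \eqref{e:lower} and \eqref{e:Laplace}, $1-\E e^{-\theta Z}\asymp\theta^\kappa$ as $\theta\to0$. Since $1-e^{-y}\asymp1\wedge y$, this means $\E[Z\wedge x]\asymp x^{1-\kappa}$ as $x\to\infty$. The upper bound in \eqref{e:kappa} follows from $x\P(Z>x)\le\E[Z\wedge x]$. As $\kappa<1$, for a large constant $M$ and all large $x$,
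\[
 Mx\,\P(Z>x)\ge\E[Z\wedge Mx]-\E[Z\wedge x]\ge x^{1-\kappa}.
\]
This is the lower bound. The statement about stationary versions for $d=0$ follows from Proposition \ref{prop:reduction}, because $\ell(1)<\infty$ is equivalent to \eqref{e:vint}.\qed

\begin{thebibliography}{99}
\itemsep=0pt

\bibitem{BM96} P.~Br\'emaud, L.~Massouli\'e. Stability of nonlinear Hawkes processes. {\em Ann. Probab.} 24 (1996), 1563--1588.

\bibitem{BM01} P.~Br\'emaud, L.~Massouli\'e. Hawkes branching point processes without ancestors. {\em J. Appl. Probab.} 38 (2001), 122--135.

\bibitem{BNT} P.~Br\'emaud, G.~Nappo, G.L.~Torrisi. Rate of convergence to equilibrium of marked Hawkes processes. {\em J. Appl. Probab.} 39 (2002), 123--136.

\bibitem{DVJ} D.J.~Daley, D.~Vere-Jones. {\em An Introduction to the Theory of Point Processes}, Vol.~I, 2nd edn. Springer, New York, 2003.

\bibitem{Esseen} C.G.~Esseen. On the concentration function of a sum of independent random variables. {\em Z. Wahrsch. Verw. Gebiete} 9 (1968), 290--308.

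\bibitem{Feller} W.~Feller. {\em An Introduction to Probability Theory and Its Applications}, Vol.~2, 2nd edn. Wiley, New York, 1971.

\bibitem{FW} J.H.~Foster, J.A.~Williamson. Limit theorems for the Galton--Watson process with time-dependent immigration. {\em Z. Wahrsch. Verw. Gebiete} 20 (1971), 227--235.

\bibitem{Hardiman} S.J.~Hardiman, N.~Bercot, J.-P.~Bouchaud. Critical reflexivity in financial markets: a Hawkes process analysis. {\em Eur. Phys. J. B} 86 (2013), 442.

\bibitem{Hawkes} A.G.~Hawkes. Spectra of some self-exciting and mutually exciting point processes. {\em Biometrika} 58 (1971), 83--90.

\bibitem{HawkesOakes} A.G.~Hawkes, D.~Oakes. A cluster process representation of a self-exciting process. {\em J. Appl. Probab.} 11 (1974), 493--503.

\bibitem{HorstXu} U.~Horst, W.~Xu. Functional limit theorems for Hawkes processes. {\em Probab. Theory Relat. Fields} 194 (2026), 917--996.

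\bibitem{Jacod} J.~Jacod. Multivariate point processes: predictable projection, Radon--Nikodym derivatives, representation of martingales. {\em Z. Wahrsch. Verw. Gebiete} 31 (1975), 235--253.

\bibitem{KK} P.~Kevei, K.~Kubatovics. Heavy-tailed critical Galton--Watson processes with immigration. arXiv:2510.02004, 2025.

\bibitem{Kirchner} M.~Kirchner. A note on critical Hawkes processes. arXiv:1706.03975, 2017.

\bibitem{LeGall} J.-F.~Le Gall. Random trees and applications. {\em Probab. Surv.} 2 (2005), 245--311.

\bibitem{Ogata} Y.~Ogata. Statistical models for earthquake occurrences and residual analysis for point processes. {\em J. Amer. Statist. Assoc.} 83 (1988), 9--27.

\bibitem{Sornette} D.~Sornette. Critical Hawkes processes with random fertilities: stationarity in law beyond infinite mean activity. arXiv:2605.24595, 2026.

\bibitem{T1} A.~Talarczyk. A generalized central limit theorem for critical marked Hawkes processes. arXiv:2504.11612, 2025.

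\bibitem{T2} A.~Talarczyk. Large time behavior of critical marked Hawkes processes with heavy tailed marks and related branching particle systems. arXiv:2605.02420, 2026.

\end{thebibliography}
\end{document}
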